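\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Gld}{\mathcal G_{\mathrm{ld}}}
\newcommand{\Ct}{\widetilde\C}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Homomorphisms of Colombeau algebras]{Homomorphisms of Colombeau algebras are compositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vernaeve proved that every homomorphism $\G(X)\to\G(Y)$ between the special Colombeau algebras of two smooth manifolds is, up to an idempotent factor, the composition with a generalized map from $Y$ to $X$, and that for an isomorphism this map is unique and invertible. We give a short proof. It rests on one observation: up to a negligible error, a unital homomorphism cannot enlarge the range of a vector-valued generalized function. The theorem follows by applying this to graphs.
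\end{abstract}

\maketitle

\section{Introduction}
A smooth manifold can be recovered from its algebra of smooth functions: an isomorphism between two such algebras is the pullback by a diffeomorphism. For second countable manifolds this follows from Milnor's exercise \cite[Problem~1-C]{MS}, which identifies the characters of the algebra with the points of the manifold. Grabowski \cite{Grabowski} and Mr\v cun \cite{Mrcun} removed the countability assumption.

The special Colombeau algebra $\G(X)$ of a manifold $X$ contains the smooth functions and a copy of the distributions \cite{GKOS}. Its scalars form a ring $\Ct$ with zero divisors, so the classical argument does not apply as it stands. Vernaeve \cite[Thm.~5.1, Cor.~5.2]{V} nevertheless showed that every multiplicative $\Ct$-linear map $\G(X)\to\G(Y)$ has the form $u\mapsto e\cdot(u\circ f)$, with $e$ idempotent and $f$ a locally defined c-bounded generalized map from $Y$ to $X$. For an isomorphism, $e=1$, the map $f$ is unique and invertible, and $\dim X=\dim Y$.

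The proof in \cite{V} first classifies the multiplicative functionals. This uses a relative notion of maximal ideal, a pointwise criterion for invertibility along a set of parameters, and a distinction of three cases. The map $f$ is then built on generalized points, and further pointwise criteria show that it is c-bounded and induces the homomorphism. The dimensions are compared by the Borsuk--Ulam theorem. The only later treatment known to us is that of Burtscher \cite{B}, who adapts the same route to nets depending smoothly on the parameter.

We prove the full result (theorem~\ref{main} and corollary~\ref{embedded}) from a single statement about ranges, proposition~\ref{range}, whose proof consists of inverting one explicit function. It is applied twice. For restrictions of an embedding $\iota$ of $X$, it shows that the image of $\iota$ under the homomorphism is locally bounded. For the pair $(\iota,u)$, whose range is the graph of $u$, it gives both the map $f$ and the formula for the image of $u$. No ideal theory, pointwise criterion or algebraic topology is needed, and the classification of functionals becomes the special case in which $Y$ is a point.

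Several ingredients are borrowed. From \cite{V} we take the device of inverting a sum of squares along a set of parameters, the construction of $f$ from the coordinate functions and a retraction, and the reduction to unital maps. For ordinary inverse-closed algebras of functions, it is classical that a sum of squares forces a character to agree with a point evaluation on any finite set of functions (see \cite{ABK,GGJ} for this circle of ideas). Proposition~\ref{range} is an asymptotic version of that fact. Testing a uniform estimate at a net of extremal points goes back to \cite{OK}. The simplification comes from measuring the distance to the range of an \emph{arbitrary} representative. The lower bound needed for the inversion then holds by definition, and the choice of the representative takes care of the behaviour at infinity.

\section{Preliminaries}
Manifolds are smooth, nonempty, Hausdorff, second countable, without boundary and of constant finite dimension. They need not be connected. Submanifolds are embedded. We write $K\Subset X$ if $K$ is a nonempty compact subset of $X$. The parameter $\eps$ runs through $(0,1)$, and ``for small $\eps$'' means for all $\eps$ below some $\eps_0>0$.

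A net of complex numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N\in\N$, and \emph{negligible} if it is $O(\eps^N)$ for all $N\in\N$, as $\eps\to0$. Moderate nets modulo negligible ones form the ring $\Ct$. For $S\subseteq(0,1)$, let $e_S\in\Ct$ be the class of the indicator function of $S$. Thus $e_S=0$ iff $\eps\notin S$ for small $\eps$.

By a \emph{net on $X$} we mean a family of smooth maps $u_\eps$, defined on open sets $X_\eps\subseteq X$, such that each $K\Subset X$ lies in $X_\eps$ for small $\eps$. It is \emph{global} if $X_\eps=X$ for all $\eps$. A complex-valued net on $X$ is \emph{moderate} if $\sup_K\abs{Pu_\eps}$ is moderate for each $K\Subset X$ and each linear differential operator $P$ with smooth coefficients. A moderate net is \emph{negligible} if $\sup_K\abs{u_\eps}$ is negligible for each $K\Subset X$. In that case all $\sup_K\abs{Pu_\eps}$ are negligible too \cite[Thm.~1.2.3]{GKOS}. The $\Ct$-algebra $\G(X)$ consists of the moderate nets modulo the negligible ones, and it contains $\Cinf(X)$ as the classes of constant nets. Every class has a global representative (lemma~\ref{cutoff}), so this is the usual special Colombeau algebra.

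A net $(f_\eps)_\eps$ on $Y$ with values in $X$ is \emph{c-bounded} if
\begin{equation}\label{cb}
(\forall K\Subset Y)\,(\exists K'\Subset X)\,(f_\eps(K)\subseteq K'\text{ for small }\eps).
\end{equation}
The space $\Gld[Y,X]$ consists of the c-bounded nets for which $(h\circ f_\eps)_\eps$ is moderate for all $h\in\Cinf(X)$. Two such nets are identified if $(h\circ f_\eps-h\circ f'_\eps)_\eps$ is negligible for all $h\in\Cinf(X)$. These two conditions are equivalent to the moderateness and equivalence conditions in charts that are used in \cite{GKOS,V}. This is \cite[Prop.~3.2, Thm.~3.3]{KSV}, applied on relatively compact open subsets of $Y$. Compositions are formed on representatives (lemma~\ref{composition}). If $Y$ is a point, then $\G(Y)=\Ct$, and $\Gld[Y,X]$ is the set $\widetilde X_c$ of compactly supported generalized points of $X$ \cite[Cor.~3.4]{KSV}. The value $u(p)$ at $p\in\widetilde X_c$ is $u\circ p$.

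By Whitney's theorem, we may regard $X$ as a \emph{closed} submanifold of some $\C^d=\R^{2d}$. By the tubular neighbourhood theorem, there is then a smooth retraction $r\colon W\to X$ from an open set $W\supseteq X$ of $\C^d$ \cite[Thm.~6.15, Prop.~6.25]{Lee}. We fix these data and write $\iota\in\Cinf(X)^d$ for the inclusion.

\begin{lemma}\label{mv}
Let $A\Subset X$, and choose $\eta>0$ such that the compact set $L=\{z\in\C^d:\dist(z,A)\le\eta\}$ lies in $W$. For each moderate net $(u_\eps)_\eps$ on $X$ there is $N\in\N$ such that, for small $\eps$,
\[
\abs{u_\eps(r(z))-u_\eps(x)}\le\eps^{-N}\abs{z-x}\qquad\text{whenever $x\in A$ and $\abs{z-x}\le\eta$.}
\]
\end{lemma}
\begin{proof}
As $r(L)\Subset X$, the derivative of $u_\eps\circ r$ is bounded on $L$ by some $\eps^{-N}$ for small $\eps$. The segment from $x$ to $z$ lies in $L$, and $r(x)=x$.
\end{proof}

\section{Ranges under multiplicative $\Ct$-linear maps}
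A \emph{morphism} is a multiplicative $\Ct$-linear map $\phi\colon\G(X)\to\G(Y)$. It is \emph{unital} if $\phi(1)=1$. We let morphisms act componentwise on $\G(X)^n$.

\begin{prop}\label{range}
Let $\phi$ be a unital morphism and $u\in\G(X)^n$. Let $u_\eps\colon X_\eps\to\C^n$ be any representative of $u$, and $(U_\eps)_\eps$ a global representative of $\phi(u)$. Then for each $K\Subset Y$, the net
\[
\delta_\eps=\max_{y\in K}\,\dist\big(U_\eps(y),\,u_\eps(X_\eps)\big)
\]
is negligible.
\end{prop}
\begin{proof}
Only small $\eps$ matter, so we may assume $X_\eps\ne\emptyset$. Let the maximum be attained at $y_\eps\in K$, and put $\lambda_\eps=U_\eps(y_\eps)$. Applying $\phi$ and then evaluating at $(y_\eps)_\eps$ is a multiplicative $\Ct$-linear map $m\colon\G(X)\to\Ct$ with $m(1)=1$. It sends $u$ to the class $\lambda\in\Ct^n$ of $(\lambda_\eps)_\eps$. Hence
\[
w=\sum_{j=1}^n(u_j-\lambda_j)(\overline{u_j}-\overline{\lambda_j})\in\G(X)
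\]
satisfies $m(w)=0$. Its representative $w_\eps=\abs{u_\eps-\lambda_\eps}^2$ is at least $\delta_\eps^2$ on all of $X_\eps$.

Fix $N\in\N$ and let $S=\{\eps:\delta_\eps\ge\eps^N\}$. Put $v_\eps=1/w_\eps$ for $\eps\in S$, and $v_\eps=0$ otherwise. Since $w_\eps\ge\eps^{2N}$ for $\eps\in S$, the quotient rule shows that $(v_\eps)_\eps$ is moderate. Its class $v$ satisfies $vw=e_S1$, so $e_S=m(v)m(w)=0$. This says that $\delta_\eps<\eps^N$ for small $\eps$.
\end{proof}

\begin{cor}\label{bounded}
Let $\phi$ be a unital morphism and $(F_\eps)_\eps$ a global representative of $\phi(\iota)$. Then for each $K\Subset Y$, the net $R_\eps=\max_K\abs{F_\eps}$ is bounded for small $\eps$.
\end{cor}
\begin{proof}
Otherwise $R_{\eps_k}\to\infty$ along a sequence $\eps_k\searrow0$. Let $X_\eps=\{x\in X:\abs x<R_\eps/2\}$ if $\eps$ is one of the $\eps_k$, and $X_\eps=X$ otherwise. Each compact subset of $X$ lies in $X_\eps$ for small $\eps$, so $(\iota|_{X_\eps})_\eps$ represents $\iota$. For this representative $\delta_{\eps_k}\ge R_{\eps_k}/2$, which contradicts proposition~\ref{range}.
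\end{proof}

\section{Homomorphisms and isomorphisms $\G(X)\to\G(Y)$}
\begin{thm}[{\cite[Cor.~5.2]{V}}]\label{main}
Let $X$, $Y$ be manifolds and $\phi\colon\G(X)\to\G(Y)$ a morphism.
\begin{enumerate}
\item There are $f\in\Gld[Y,X]$ and an idempotent $e\in\G(Y)$ such that
\[
\phi(u)=e\cdot(u\circ f)\qquad\text{for all }u\in\G(X).
\]
For unital $\phi$, we have $e=1$, and $f$ is unique.
\item If $\phi$ is bijective, then it is unital, $f$ has an inverse $g\in\Gld[X,Y]$, and $\phi^{-1}(v)=v\circ g$ for all $v\in\G(Y)$. Moreover, $f$ maps $\widetilde Y_c$ bijectively onto $\widetilde X_c$, and $\dim X=\dim Y$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose first that $\phi$ is unital. Take a global representative $(F_\eps)_\eps$ of $\phi(\iota)$, and define
\[
f_\eps=r\circ F_\eps\qquad\text{on }Y_\eps=F_\eps^{-1}(W).
\]
Let $K\Subset Y$ and $u\in\G(X)$, and take global representatives $(u_\eps)_\eps$ of $u$ and $(U_\eps)_\eps$ of $\phi(u)$. We apply proposition~\ref{range} to $(\iota,u)\in\G(X)^{d+1}$. The range of $(\iota,u_\eps)$ is the graph of $u_\eps$, a closed subset of $\C^{d+1}$. So there is a negligible net $(\delta_\eps)_\eps$ such that, for each $\eps$ and each $y\in K$, some $x\in X$ satisfies
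\begin{equation}\label{graph}
\abs{F_\eps(y)-x}\le\delta_\eps\qquad\text{and}\qquad\abs{U_\eps(y)-u_\eps(x)}\le\delta_\eps.
\end{equation}
By corollary~\ref{bounded}, for small $\eps$ all these points $x$ lie in the intersection $A$ of $X$ with a fixed closed ball. The set $A$ is compact because $X$ is closed. Take $\eta$ and $L$ as in lemma~\ref{mv}. For small $\eps$ we have $\delta_\eps\le\eta$, hence $F_\eps(K)\subseteq L$, and therefore
\[
K\subseteq Y_\eps\qquad\text{and}\qquad f_\eps(K)\subseteq r(L)\Subset X.
\]
Since $K$ is arbitrary, $(f_\eps)_\eps$ is a c-bounded net on $Y$. For $h\in\Cinf(X)$, the derivatives of $h\circ r$ are bounded on $L$, so $h\circ f_\eps=(h\circ r)\circ F_\eps$ is moderate by the chain rule. Thus $(f_\eps)_\eps$ defines an element $f\in\Gld[Y,X]$, which does not depend on $u$. By \eqref{graph} and lemma~\ref{mv} with $z=F_\eps(y)$,
\[
\sup_{y\in K}\abs{U_\eps(y)-u_\eps(f_\eps(y))}\le\delta_\eps+\eps^{-N}\delta_\eps
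\]
for some $N$ and small $\eps$. The right-hand side is negligible, so $\phi(u)=u\circ f$.

In any formula $\phi(u)=e\cdot(u\circ f)$, the choice $u=1$ gives $e=\phi(1)=1$. The identities $h\circ f=\phi(h)$ for $h\in\Cinf(X)$ then determine $f$, by the definition of $\Gld[Y,X]$.

For general $\phi$, the element $e=\phi(1)$ is idempotent and $e\phi(u)=\phi(u)$ for all $u$. Fix $x_0\in X$. Then $\psi(u)=\phi(u)+(1-e)\,u(x_0)$ defines a unital morphism, and $\phi=e\psi$. It remains to apply the unital case to $\psi$.

(2) Choosing $u$ with $\phi(u)=1$ in $\phi(1)\phi(u)=\phi(u)$ shows that $\phi$ is unital. So is $\phi^{-1}$, which by part~(1) is the composition with some $g\in\Gld[X,Y]$. Then $u=u\circ(f\circ g)$ for all $u\in\G(X)$, and uniqueness gives $f\circ g=\id_X$. In the same way $g\circ f=\id_Y$. In particular, $f$ and $g$ induce mutually inverse maps between $\widetilde Y_c$ and $\widetilde X_c$.

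The net $\iota\circ f_\eps\circ g_\eps-\iota$ is negligible, and so are its derivatives. Hence, at a fixed point $x_0\in X$, the differential of $\iota\circ f_\eps\circ g_\eps$ converges to that of $\iota$, and is therefore injective for small $\eps$. As it factors through a tangent space of $Y$, we get $\dim X\le\dim Y$. The reverse inequality follows by symmetry.
\end{proof}

Now let $X\subseteq\R^{d_1}$ be any submanifold, closed or not. An element of $\G(Y)^{d_1}$ is \emph{c-bounded into $X$} if it has a global representative satisfying \eqref{cb}.

\begin{cor}[{\cite[Thm.~5.1]{V}}]\label{embedded}
Let $X\subseteq\R^{d_1}$ and $Y\subseteq\R^{d_2}$ be submanifolds. Then all assertions of theorem~\ref{main} hold with $f\in\G(Y)^{d_1}$ c-bounded into $X$ and $g\in\G(X)^{d_2}$ c-bounded into $Y$.
\end{cor}
\begin{proof}
Lemma~\ref{dictionary} identifies these two sets of generalized functions with $\Gld[Y,X]$ and $\Gld[X,Y]$, and the identifications respect composition.
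\end{proof}

\begin{cor}[{\cite[Thm.~4.5]{V}}]
Every multiplicative $\Ct$-linear map $\G(X)\to\Ct$ has the form $u\mapsto e\,u(p)$, with $p\in\widetilde X_c$ and $e\in\Ct$ idempotent. It is surjective iff $e=1$.
\end{cor}
\begin{proof}
Let $Y$ be a point in theorem~\ref{main}. The image of the map is $e\Ct$.
\end{proof}

The following description of the factor $e$ was not needed above. We include it for completeness.

\begin{prop}[{cf.\ \cite[Prop.~5.3]{V}}]
On each connected component $C$ of $Y$, an idempotent $e\in\G(Y)$ equals a constant $e_S$.
\end{prop}
\begin{proof}
Take a global representative $(a_\eps)_\eps$ of $e$ and a point $y_0\in C$, and let $S=\{\eps:\re a_\eps(y_0)>\frac12\}$. Any compact subset of $C$ lies in a connected $K\Subset C$ containing $y_0$. For small $\eps$ we have $\abs{a_\eps(1-a_\eps)}<\frac14$ on $K$, so $\re a_\eps-\frac12$ has no zero on $K$ and keeps its sign there. Thus $\abs{1-a_\eps}$ for $\eps\in S$, and $\abs{a_\eps}$ for $\eps\notin S$, is bounded on $K$ by the negligible net $2\abs{a_\eps(1-a_\eps)}$.
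\end{proof}

\appendix
\section{Locally defined nets}
Here we check the routine facts that give the statements above their meaning. They also appear in the appendix of \cite{V}, and none of them involves a morphism.

\begin{lemma}\label{cutoff}
For each net $u_\eps\colon X_\eps\to\C^n$ on $X$ there is a global net which, on any given $K\Subset X$, coincides with $u_\eps$ for small $\eps$.
\end{lemma}
\begin{proof}
Take $\chi_0=0,\chi_1,\chi_2,\ldots\in\Cinf_c(X)$ such that, on any given compact set, $\chi_k=1$ for all large $k$. Let $k(\eps)$ be the largest $k\le1/\eps$ with $\supp\chi_k\subseteq X_\eps$. Then $k(\eps)\to\infty$ as $\eps\to0$, so $\chi_{k(\eps)}u_\eps$, extended by zero, is the required net.
\end{proof}

\begin{lemma}\label{composition}
Let $u\in\G(X)$, $f\in\Gld[Y,X]$ and $g\in\Gld[Z,Y]$. Composing representatives gives well-defined elements $u\circ f\in\G(Y)$ and $f\circ g\in\Gld[Z,X]$.
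\end{lemma}
\begin{proof}
By \eqref{cb}, the maps $u_\eps\circ f_\eps=(u_\eps\circ r)\circ(\iota\circ f_\eps)$ form a net on $Y$. It is moderate by the chain rule, and negligible if $(u_\eps)_\eps$ is. If $(f'_\eps)_\eps$ also represents $f$, then $\iota\circ f_\eps-\iota\circ f'_\eps$ is negligible. So is $u_\eps\circ f_\eps-u_\eps\circ f'_\eps$, by lemma~\ref{mv} with $x=f_\eps(y)$ and $z=f'_\eps(y)$. Finally, $(f_\eps\circ g_\eps)_\eps$ is a c-bounded net on $Z$, and the second claim follows from the first, applied to $(h\circ f)\circ g$ for $h\in\Cinf(X)$.
\end{proof}

\begin{lemma}\label{dictionary}
Let $j\colon X\to\R^n$ be the inclusion of a submanifold. Then $f\mapsto j\circ f$ is a bijection from $\Gld[Y,X]$ onto the set of elements of $\G(Y)^n$ that are c-bounded into $X$. It respects composition.
\end{lemma}
\begin{proof}
By lemma~\ref{cutoff}, $j\circ f$ is c-bounded into $X$. Conversely, let $(F_\eps)_\eps$ be a global moderate net satisfying \eqref{cb}. Restricting $F_\eps$ to the interior of $F_\eps^{-1}(X)$ gives a c-bounded net with values in $X$. On a given compact subset of $X$, any $h\in\Cinf(X)$ agrees with a function in $\Cinf_c(\R^n)$. By the chain rule and the mean value inequality, $(h\circ F_\eps)_\eps$ is therefore moderate, and its class depends only on the class of $(F_\eps)_\eps$. This defines a map in the opposite direction. On any given compact set, neither map changes the representatives for small $\eps$. So the two maps are mutually inverse and respect composition.
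\end{proof}

\end{document}
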